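\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OD}{\mathrm{OPT}_{\mathrm{div}}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\DK}{\textsc{Diverse Knapsack}\xspace}
\newcommand{\DIS}{\textsc{Diverse Planar MWIS}\xspace}
\newcommand{\DVC}{\textsc{Diverse Planar MWVC}\xspace}

\title{Efficient Approximation Schemes with Near-Optimal Running Time\\ for Diverse Packing and Covering Problems}
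\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diverse version of an optimization problem asks for $k$ solutions, each within a factor $c$ of optimal, whose pairwise Hamming distances have the largest possible sum. G\'alvez, Goswami, Merino, Park, Tsai and Verdugo gave bi-criteria PTASs for the diverse versions of \textsc{Knapsack} and of maximum weight independent set and minimum weight vertex cover in planar graphs. These schemes lose a factor $1-\eps$ in diversity and a factor $1-\delta$ in quality. Their exponent of $n$ grows with the accuracy, and the authors asked whether efficient schemes (EPTASs) exist.

We answer this question positively for all three problems. Our schemes are deterministic and almost linear in $n$. For \textsc{Knapsack} the running time is $(2/(\eps\delta))^{O(1/\eps)}kn\log n$, and the capacity is never exceeded. For the two planar problems it is $2^{O(\eps^{-2}+\eps^{-1}\delta^{-1})}kn^{1+o(1)}$.

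We also show that none of the exponents $\eps^{-1}$, $\eps^{-2}$ and $\eps^{-1}\delta^{-1}$ can be lowered by a fixed power, unless satisfiability of formulas of length $L$ can be decided in time $2^{O(L^{1-\eta})}$ for some $\eta>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

An algorithm that returns a single good solution leaves its user no choice. The study of diverse solutions asks instead for several good solutions that differ from one another as much as possible; see~\cite{baste,gao,hanaka} and the survey~\cite{survey}. Let $S_1,\ldots,S_k$ be subsets of a ground set of size $n$. The \emph{count} $x_e$ of an element $e$ is the number of these sets that contain it, and the \emph{diversity} of the sets is
\begin{equation}\label{eq:div}
\dv(S_1,\ldots,S_k)=\sum_{i<j}|S_i\triangle S_j|=\sum_e x_e(k-x_e).
\end{equation}
We work in the model of G\'alvez, Goswami, Merino, Park, Tsai and Verdugo~\cite{source}.

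\begin{definition}[Diverse and Nice Optimization]
Let $\cF$ be a family of feasible sets with a nonnegative objective whose optimum is $\mathrm{OPT}$, and let $c\in(0,1)$. A feasible set is \emph{$c$-optimal} if its value is at least $c\cdot\mathrm{OPT}$ (for maximization) or at most $\mathrm{OPT}/c$ (for minimization). Given $k\ge2$, the task is to find $k$ sets that are $c$-optimal, not necessarily distinct, and of maximum diversity. We denote this maximum by $\OD$.
\end{definition}

\begin{definition}[The Three Problems]
In \DK, each of $n$ items has a positive integer weight $w_e$ and profit $p_e$. A set $S$ is feasible if $w(S)\le W$, and the objective is to maximize $p(S)$. In \DIS and \DVC, the input is an $n$-vertex planar graph with nonnegative vertex weights $w$. The objective is to maximize $w(S)$ over independent sets, respectively to minimize it over vertex covers.
\end{definition}

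\subsection{Related Work and Challenges}

Baste et al.~\cite{baste} compute diverse solutions exactly on graphs of bounded treewidth. Cevallos, Eisenbrand and Zenklusen~\cite{cez} proved that local search achieves a $1-O(1/k)$ fraction of the maximum diversity. Hanaka et al.~\cite{hanaka} implemented this search on implicitly given families, and Gao et al.~\cite{gao} brought a quality threshold into the problem. More recently, Bruchhold et al.~\cite{sched} obtained bi-criteria guarantees for diverse schedules.

To our knowledge, the best results for our three problems are the bi-criteria PTASs of G\'alvez et al.~\cite{source}, listed in Table~\ref{tab}. They also prove that, unless $\mathrm{P}=\mathrm{NP}$, both quality and diversity have to be relaxed for \DK and \DIS, and that these problems have no bi-criteria FPTAS. They leave open whether there are bi-criteria EPTASs, that is, schemes whose exponent of $n$ is independent of the accuracy.

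\paragraph{Why are few solutions the hard case?}
Local search is accurate enough when $k$ is much larger than $1/\eps$. For smaller $k$ the solutions must be chosen jointly. For \DK this means satisfying $k$ capacity constraints exactly, and already two-dimensional knapsack has no EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$~\cite{ks}. We therefore rely on the quadratic form of~\eqref{eq:div}. An arbitrary change to a $1/T$ fraction of each solution can cost a $1/T$ fraction of the diversity. We find changes that cost only an $O(1/(kT))$ fraction and free enough capacity to round the weights.

In planar graphs, Baker's technique~\cite{baker} deletes a periodic set of layers. To make these layers light for all $k$ solutions, the union bound in~\cite{source} uses a period of order $k/\delta$. We use period $O(1/\eps+1/\delta)$ and repair the solutions that lose too much.

\section{Results}

\begin{definition}[Bi-Criteria Approximation]
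A \emph{$(1-\eps,1-\delta)$-approximation} returns $k$ feasible sets that are $(1-\delta)c$-optimal and have diversity at least $(1-\eps)\OD$.
\end{definition}

Running times count arithmetic operations on numbers of polynomial length. All our algorithms are deterministic.

\begin{theorem}[Bi-EPTAS for \DK]\label{thm:knap}
For all $c,\delta,\eps\in(0,1)$, \DK has a $(1-\eps,1-\delta)$-approximation with running time $(2/(\eps\delta))^{O(1/\eps)}\,kn\log n$.
\end{theorem}

\begin{theorem}[Bi-EPTASs for Planar Graphs]\label{thm:planar}
For all $c,\delta,\eps\in(0,1)$, \DIS and \DVC have $(1-\eps,1-\delta)$-approximations with running time $2^{O(\eps^{-2}+\eps^{-1}\delta^{-1})}\,kn^{1+o(1)}$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Problem & G\'alvez et al.~\cite{source} & This paper\\
\midrule
Knapsack & $(2^{1/\eps}n)^{O(\eps^{-2}\delta^{-1})}k^{O(1)}$ & $(2/(\eps\delta))^{O(1/\eps)}kn\log n$\\
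Planar MWIS and MWVC & $2^{O(\eps^{-2}\delta^{-1})}n^{O(1/\eps)}k^5$ & $2^{O(\eps^{-2}+\eps^{-1}\delta^{-1})}kn^{1+o(1)}$\\
\bottomrule
\end{tabular}
\caption{Running times. For knapsack, \cite{source} also achieves exponent $O(1/\eps)$ of $n$ if the capacity may be slightly exceeded.}\label{tab}
\end{table}

Our lower bounds assume the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{sh}: for no $\eta>0$ can CNF formulas of length $L$ be decided in time $2^{O(L^{1-\eta})}$. We avoid the stronger Exponential Time Hypothesis, for which refutations have recently been announced; see~\cite{mit}.

\begin{theorem}[Lower Bounds]\label{thm:lower}
Assume SH and fix $\eta\in(0,1)$.
\begin{enumerate}
\item \DK has no $(1-\eps,1-\delta)$-approximation with running time
\[2^{\poly(1/\eps)}\,(nk/\delta)^{O(\eps^{-1+\eta})}.\]
For any fixed $c$ and $\delta$, it has none with running time $2^{O(\eps^{-1+\eta})}(nk)^{O(1)}$.
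\item Fix any $s\ge0$ and restrict the input to $\delta=\eps^s/2$. Then neither \DIS nor \DVC has a $(1-\eps,1-\delta)$-approximation with running time
\[2^{O\left((\eps^{-2}+\eps^{-1}\delta^{-1})^{1-\eta}\right)}(nk)^{O(1)}.\]
\end{enumerate}
\end{theorem}

\paragraph{Remark.}
Thus the exponent in Theorem~\ref{thm:planar} is right, up to an arbitrarily small power, for constant $\delta$ and for every polynomial relation between $\eps$ and $\delta$. The term $\eps^{-2}$ is needed even without a quality constraint. The lower bounds that grow with $1/\delta$ use instances with $c=1-\delta$.

\section{The Algorithmic Framework}\label{sec:framework}

In this section each element $e\in[n]$ has an integer \emph{multiplicity} $\mu_e\ge0$, and diversity means $\dv_\mu=\sum_e\mu_e x_e(k-x_e)$. We first reduce to $k=O(1/\eps)$ by sampling. A similar observation appears in~\cite{source}.

\begin{lemma}\label{lem:sample}
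Let $2\le\kappa\le k$. Suppose that we have $\kappa$ sets whose diversity is at least $\beta$ times the maximum diversity of $\kappa$ members of a family $\cG$. In time $\kappa^{O(1)}kn$ we can list $k$ of these sets, with repetition, whose diversity is at least $(1-1/\kappa)\beta$ times the maximum diversity of $k$ members of $\cG$.
\end{lemma}
\begin{proof}
A random $\kappa$-subtuple of an optimal $k$-tuple has the same average pairwise distance in expectation. Drawing $k$ times independently from the given $\kappa$ sets multiplies their average pairwise distance by $1-1/\kappa$ in expectation. The method of conditional expectations, applied to the $\kappa\times\kappa$ table of distances, makes the draws deterministic.
\end{proof}

The framework applies to dynamic programs with one additional budget, whose coefficients may be arbitrarily large.

\begin{definition}[Branching Program]
A \emph{branching program} $B$ on $[n]$ is a simple digraph with vertex layers $V_0,\ldots,V_n$. Every arc goes from some $V_{e-1}$ to $V_e$, and every vertex outside $V_0$ is labeled $0$ or $1$. A path from $V_0$ to $V_n$ is \emph{full}. It \emph{spells} the set of those $e$ for which its vertex in $V_e$ has label $1$. We write $|B|$ for the number of vertices.
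\end{definition}

\begin{theorem}[Framework]\label{thm:framework}
Let $B$ be a branching program, and let $Z$ be an upper bound on $|B|$ and on all multiplicities. Let $w_1,\ldots,w_n$ and $W$ be rational, and let $\cG$ be the family of sets $S$ spelled by $B$ with $w(S)\le W$. In time $(Z/\eps)^{O(1/\eps)}k$ we can either report that $\cG$ is empty, or find $k$ members of $\cG$ whose diversity is at least $1-\eps$ times the maximum.
\end{theorem}

Give an arc entering a vertex of $V_e$ weight $w_e$ if that vertex has label $1$, and weight $0$ otherwise. Let $\dist$ be the resulting distance, and fix a canonical shortest path for every pair of vertices joined by a path. The \emph{excess} of a path is its weight minus the distance between its ends. A single arc has excess zero, and passing to a subpath cannot increase the excess. When we cut a path into subpaths, we allow subpaths without arcs.

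Call a full path $H$ \emph{$L$-safe} if it can be cut into $L$ subpaths, each of excess at most $W-w(H)$. For safe paths, the budget can be absorbed into the branching program.

\begin{lemma}\label{lem:safe}
We can construct at most $|B|^{L+1}$ branching programs, each in time $\poly(|B|,L)$, that spell only members of $\cG$ and together spell the sets of all $L$-safe paths of $B$.
\end{lemma}
\begin{proof}
Choose vertices $v_0\in V_0,v_1,\ldots,v_L\in V_n$, each reachable from the previous one, with
\[\Lambda:=W-\textstyle\sum_j\dist(v_{j-1},v_j)\ge0.\]
Keep only the vertices and arcs on full paths through all the $v_j$. Give an arc $uv$ between $v_{j-1}$ and $v_j$ the reduced weight $\dist(v_{j-1},u)+w(uv)-\dist(v_{j-1},v)\ge0$. A full path $H$ of reduced weight $X$ then satisfies $W-w(H)=\Lambda-X$.

If $\Lambda=0$, keep only the arcs of reduced weight zero. Otherwise, round the reduced weights up to multiples of $\theta=\Lambda/((L+1)n)$. Add to each vertex a counter for the rounded weight so far, and forbid values above $\Lambda$. The counter has $(L+1)n+1$ values. In both cases, all remaining full paths respect the budget.

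Suppose that $H$ is $L$-safe and the $v_j$ are its cut points. Then $X$ is the sum of the $L$ excesses, so $X\le L(\Lambda-X)$. If $\Lambda=0$ this gives $X=0$, and otherwise it gives $X+n\theta\le\Lambda$. Hence $H$ is kept.
\end{proof}

\begin{lemma}\label{lem:shortcut}
For every $T\ge1$, a full path $A$ with $w(A)\le W$ can be cut into $T$ segments so that replacing \emph{any one} of them by a shortest path between its ends gives a $(2T+1)$-safe path.
\end{lemma}
\begin{proof}
Choose the $T$ segments so that their smallest excess $g$ is as large as possible. After any one replacement, the weight is at most $W-g$.

Now scan $A$ from the left, and repeatedly cut off the shortest prefix of excess greater than $g$. This succeeds fewer than $T$ times, since otherwise extending the $T$-th prefix to the end of $A$ would contradict the choice of $g$. Split the last arc off each prefix. Together with the remainder, this cuts $A$ into at most $2T-1$ pieces of excess at most $g$. The parts of $A$ before and after a replaced segment therefore consist of at most $2T$ such pieces, and the new segment has excess zero.
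\end{proof}

\subsection{Our Algorithm}

By Lemma~\ref{lem:sample} and a rescaling of $\eps$, we assume $k=O(1/\eps)$. One shortest path computation tests whether $\cG$ is empty.

Let $f(S)=\sum_e f_e(\mathbf 1[e\in S])$, where the $f_e$ take integer values of size $\poly(Z,k)$. To \emph{track} $f$ means to add its partial sum to every vertex of $B$, starting from zero. The new program has size $\poly(Z,k)$ and spells the same sets. Two of its full paths with the same last vertex have the same value of $f$. In particular, shortest path computations maximize $f$ over $\cG$ in polynomial time.

We use the inner product $\langle a,b\rangle=\sum_e\mu_e a_e b_e$. For sets identified with their indicator vectors, and for any choice of origin,
\begin{equation}\label{eq:quad}
\dv_\mu(a_1,\ldots,a_k)=\sum_{i<j}\|a_i-a_j\|^2=k\sum_i\|a_i\|^2-\Big\|\sum_i a_i\Big\|^2.
\end{equation}
Let $T=\lceil204/(k\eps)\rceil$. The algorithm has three steps.
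\begin{enumerate}
\item Start with any $R_1,\ldots,R_k\in\cG$. While replacing one of them by a member of $\cG$ increases the diversity, do so, as in~\cite{cez,hanaka}. Then move the origin to the centroid of the $R_i$.
\item Put $C_0=0$. For $i=1,\ldots,k$:
\begin{enumerate}
\item Obtain $B_i$ from $B$ by tracking $a\mapsto k^2\|a\|^2$ and $a\mapsto k^2\langle C_{i-1},a\rangle$.
\item Branch over all full paths of $B_i$ made of $T$ canonical shortest paths. Let $b_i$ be the set spelled, and put $C_i=C_{i-1}+b_i$.
\item Branch over the programs $B_i'$ that Lemma~\ref{lem:safe} gives for $B_i$ and $L=2T+1$.
\end{enumerate}
\item In each branch, find the most diverse tuple whose $i$-th set is spelled by $B_i'$. Return the best tuple found.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:framework}]
\emph{Running time.} The diversity is an integer of size $\poly(Z,k)$, and a best replacement is found by tracking. So Step 1 takes polynomial time. After the change of origin all coordinates are multiples of $1/k$, so the functions in Step 2(a) can be tracked. There are $(Zk)^{O(kT)}$ branches, and $kT=O(1/\eps)$. By~\eqref{eq:div}, Step 3 is a longest path computation in the layerwise product of $B_1',\ldots,B_k'$, which has size $(Z/\eps)^{O(k)}$. Every set returned lies in $\cG$.

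\medskip\noindent\emph{The origin is nearly the centroid of an optimal tuple.}
Let $a_1,\ldots,a_k$ be an optimal tuple, let $D^*$ be its diversity, and put $u=\sum_i a_i$. Let $D_R\le D^*$ be the diversity reached in Step 1. For $a\in\cG$, local optimality gives $\sum_{j\ne i}\|a-R_j\|^2\le\sum_{j\ne i}\|R_i-R_j\|^2$ for every $i$. Summing over $i$ and using $\sum_j R_j=0$, we get $(k-1)(k\|a\|^2+D_R/k)\le2D_R$. Hence every $a\in\cG$ satisfies
\[\|a\|^2\le\rho^2:=\frac{(k+1)D^*}{k^2(k-1)}.\]
From this and~\eqref{eq:quad} we obtain
\begin{equation}\label{eq:ball}
\|u\|^2\le k^2\rho^2-D^*\le2k\rho^2\qquad\text{and}\qquad k^2\rho^2\le3D^*.
\end{equation}

\noindent\emph{Some branch has a short vector $C_k$.}
Fix a path of $B$ for each optimal set, and number the optimal sets in uniformly random order. In round $i$, lift the path of $a_i$ to $B_i$ and cut it by Lemma~\ref{lem:shortcut}, breaking ties by a fixed rule. Follow the branch in which $b_i$ arises by replacing \emph{all} $T$ segments by canonical shortest paths. Because of the tracking,
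\[\|b_i\|=\|a_i\|\le\rho\qquad\text{and}\qquad\langle C_{i-1},b_i\rangle=\langle C_{i-1},a_i\rangle.\]
The vector $C_{i-1}$ depends only on $a_1,\ldots,a_{i-1}$. Given these, the expectation of $a_i$ is the mean $r_i$ of the $j=k-i+1$ remaining vectors. By the variance bound for sampling without replacement and by~\eqref{eq:ball},
\[\E\|r_i\|^2\le\|u/k\|^2+\rho^2/j\le3\rho^2/j.\]
Put $\sigma^2=\max_i\E\|C_i\|^2$. The Cauchy--Schwarz inequality gives
\[\E\|C_i\|^2-\E\|C_{i-1}\|^2\le\rho^2+2\E\langle C_{i-1},r_i\rangle\le\rho^2+2\sigma\rho\sqrt{3/j}.\]
Since $\sum_{j\le k}j^{-1/2}\le2\sqrt k$, summation yields $\sigma^2\le k\rho^2+7\sigma\rho\sqrt k$, and so $\sigma\le8\rho\sqrt k$. Fix an order for which $\|C_k\|^2\le64k\rho^2$.

\medskip\noindent\emph{One shortcut per solution is cheap.}
Independently for each $i$, obtain $h_i$ from $a_i$ by replacing one uniformly random segment by the corresponding segment of $b_i$. By Lemma~\ref{lem:shortcut}, $h_i$ is spelled by a $(2T+1)$-safe path of $B_i$. So every outcome $(h_1,\ldots,h_k)$ is a candidate in Step 3 for some choices in Step 2(c).

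Tracking gives $\|h_i\|=\|a_i\|$. The segments involve disjoint sets of coordinates, so
\[\E h_i=(1-\tfrac1T)a_i+\tfrac1T b_i,\qquad \E\|h_i-\E h_i\|^2\le\E\|h_i-a_i\|^2=\tfrac1T\|b_i-a_i\|^2\le\tfrac{4\rho^2}{T}.\]
By independence and convexity,
\[\E\Big\|\sum_i h_i\Big\|^2\le\big\|(1-\tfrac1T)u+\tfrac1T C_k\big\|^2+\frac{4k\rho^2}T\le\|u\|^2+\frac{68k\rho^2}T.\]
By~\eqref{eq:quad} and~\eqref{eq:ball}, the expected diversity of the $h_i$ is at least $D^*-204D^*/(kT)\ge(1-\eps)D^*$.
\end{proof}

We prove the lower bounds next. The algorithms in Sections~\ref{sec:knap} and~\ref{sec:planar} do not depend on them.

\section{Proof of the Lower Bounds (Theorem~\ref{thm:lower})}

We reduce from \emph{gap formulas}. Such a formula $\phi$ has $N$ clauses of three literals each, with repetitions allowed, and every variable occurs at most $\Delta$ times. Either $\phi$ is satisfiable, or every assignment violates at least $\gamma N$ clauses. By the quasi-linear PCP theorem~\cite{dinur} and degree reduction~\cite{py}, there are constants $\gamma>0$ and $\Delta\ge3$ such that CNF formulas of length $L$ reduce in polynomial time to gap formulas with $N\le L\log^{O(1)}L$. So SH rules out deciding gap formulas in time $2^{O(N^{1-\eta'})}$, for every $\eta'>0$.

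Throughout this section, $k\le N$ is a sufficiently large power of $4$, $m=\log_2k$, and $d=\lceil7\Delta N/k\rceil$. Thus $kd=\Theta(N)$.

\subsection{Splitting an Assignment into Words}

Create $k/2$ \emph{left types} and $k/2$ \emph{right types}. Distribute the clauses evenly among the left types and the variables evenly among the right types. Each occurrence of a literal is a \emph{link} between the type of its clause and the type of its variable. Add dummy links until this bipartite multigraph is $d$-regular. By K\H onig's edge coloring theorem, we can give the links \emph{positions} in $[d]$ so that every type has exactly one link at each position.

A link takes a value in $\{0,1\}^3$, read as the truth values of the three literals of its clause. For any two links of the same clause, their left type has a \emph{check} that the two values are equal and nonzero. For any two links of the same variable, their right type has a check that the two values give this variable the same truth value. A link lies in at most $\Delta$ checks of each of its types.

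A \emph{word} assigns a \emph{symbol} from $\mathbb F_2^m$ to each \emph{coordinate} in $[d]\times\{0,1,2,3\}$. We also view it as a set of $4d$ elements of the universe $U$ of all $4kd$ coordinate--symbol pairs. Name the types by symbols, and name the $k/2$ links at each position by strings of $m-1$ bits. An assignment of values to the links of type $i$ defines a \emph{word of type $i$} as follows.
\begin{itemize}
\item Coordinate $(p,0)$ holds $i$.
\item For $j=1,2,3$, coordinate $(p,j)$ holds the name of the link of $i$ at position $p$, followed by the $j$-th bit of its value. This bit is complemented if $i$ is a right type.
\end{itemize}
A word of type $i$ is \emph{legal} if it passes all checks of $i$. One legal word, which we call $\omega_0$, comes from a left type with all values $111$. An arbitrary word is \emph{$t$-close} if it differs in at most $t$ coordinates from a word of some type that fails at most $t$ checks.

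\begin{lemma}\label{lem:words}
If $\phi$ is satisfiable, then some $k$ legal words partition $U$. If $\phi$ is unsatisfiable, then for any list of words in which the $j$-th word is $t_j$-close, at least $\gamma N-4\sum_j t_j$ elements of $U$ have count different from $1$.
\end{lemma}
\begin{proof}
For the first claim, give the links their values under a satisfying assignment, give the dummy links any values, and take one word of each type.

For the second, replace each word by the nearby word of some type. This changes at most $2\sum_j t_j$ counts. Let $\nu$ be the number of counts that now differ from $1$. Call a link \emph{bad} if one of its types does not occur exactly once, or else if its two types give it different values, or else if it lies in a failed check. A type that does not occur exactly once has $d$ links, and it accounts for $d$ wrong counts in the coordinates $(p,0)$. A link of the second kind leaves one of its own elements unused. So at most $\nu+2\sum_j t_j$ links are bad.

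The remaining links give consistent values to the variables, and these values satisfy every clause without a bad link. Hence $\gamma N\le\nu+2\sum_j t_j$.
\end{proof}

\subsection{Knapsack}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Number the types $1,\ldots,k$. An element $e\in U$ can occur in words of at most two types $a_e$ and $b_e$, which may coincide. Let $\chi(e)\in[8d]$ encode the coordinate of $e$ and the last bit of its symbol. The elements available to any one type have distinct values of $\chi$.

Let $z(e)$ be the integer whose ten fields are $2^{\chi(e)}$ and $a_e^u b_e^v$ for $u,v\in\{0,1,2\}$. Make the fields wide enough that adding up all of $U$ causes no carry between fields. Then $z(U)\le2^{8d}N^{O(1)}$.

Suppose that $z(X)=z(\omega)$, where $X\subseteq U$ and $\omega$ is a word of type $i$. The last nine fields give
\[\sum_{e\in X}(a_e-i)^2(b_e-i)^2=\sum_{e\in\omega}(a_e-i)^2(b_e-i)^2=0.\]
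So every element of $X$ is available to $i$, and the first field then gives $X=\omega$.

Put $W=3z(U)$. Create an item of size $z(e)$ for each $e\in U$, and a \emph{selector} of size $W-z(\omega)$ for each legal word $\omega$. Weight and profit both equal size. The sets of size exactly $W$ are precisely the legal words together with their selectors. Take $\delta=1/(2W)$ and $c=1-\delta$. Since $(1-\delta)cW>W-1$, these sets are both the $c$-optimal and the $(1-\delta)c$-optimal solutions.

Any $k$ of them satisfy $\sum_{e\in U}x_e=|U|$. By~\eqref{eq:div}, their diversity is at most
\[(k-1)|U|-\sum_{e\in U}(x_e-1)^2+k(k-1),\]
with equality when the selectors are distinct. By Lemma~\ref{lem:words}, the optimum is $k(k-1)(4d+1)=O(kN)$ if $\phi$ is satisfiable, and is smaller by at least $\gamma N$ otherwise. So some $\eps=\Theta(1/k)$ distinguishes the two cases.

Both $nk/\delta$ and the time to build the instance are $2^{O(d)}N^{O(1)}$. Suppose that an algorithm runs in time $2^{O(\eps^{-b})}(nk/\delta)^{O(\eps^{-1+\eta})}$, where $b\ge1$. With $k=\Theta(N^{1/(2b)})$, it decides $\phi$ in time $2^{O(\sqrt N+Nk^{-\eta})}$. This contradicts SH.

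The claim for fixed $c$ and $\delta$ follows from a reduction in~\cite{source}. It decides \textsc{Partition} on $n$ numbers by asking for two packings with $\eps=1/(2n)$. The textbook reduction from 3SAT to \textsc{Partition} has $n=O(N)$.
\end{proof}

\subsection{Planar Graphs}

We now encode words by independent sets of a planar graph. Laying out a gap formula with quadratically many crossings follows Marx~\cite{marx}. We add grids that carry the Hadamard code of each symbol, so that a few local errors cannot repair the counts. We also mask the crossings by secret sharing, in the spirit of~\cite{isw}, so that the reduction can predict all the counts.

The \emph{deficit} of an independent set $S$ of a graph $H$ is $\alpha(H)-|S|$, where $\alpha(H)$ is the independence number. We write $z_+=\max\{z,0\}$.

\begin{lemma}\label{lem:core}
In time $\poly(N)$ we can construct
\begin{itemize}
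\item a planar graph $H$ of maximum degree $3$ with $(d^2+kd)m^{O(1)}$ vertices, and a maximum independent set $I_0$ of $H$;
\item an integer $Q=O(m^2)$ and numbers $y_v\in\{0,\frac1Q,\frac2Q,\ldots,1\}$ with $y_u+y_v\le1$ for every edge $uv$;
\item a set $\Out$ of at most $8kd$ vertices, each with $y_v=1/2$,
\end{itemize}
such that the following hold for a constant $C\ge1$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $\phi$ is satisfiable, then $H$ has $k$ maximum independent sets whose counts satisfy $|x_v-ky_v|=O(m)$ for all $v$. Moreover, $x_v=ky_v$ whenever $v\in\Out$ or $y_v\in\{0,1\}$.
\item Let $\phi$ be unsatisfiable, let $K\ge k$, and put $\bar x=ky+(K-k)\mathbf 1_{I_0}$. Then the counts of any $K$ independent sets of total deficit $t$ satisfy
\[\sum_{v\in\Out}(x_v-\bar x_v)_+^2\ge k\,(\gamma N/8-Ct).\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A network.} We first draw a network of Boolean wires and constraints. It consists of cables, tests and cells.

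For each position $p$, a \emph{cable} of $4m$ parallel wires carries the symbols of the four coordinates $(p,j)$. Any two cables cross once, and run side by side for a stretch before they cross. The \emph{tests} are placed one after another along the cables, and read them through branches. There are three kinds.
\begin{enumerate}[label=(T\arabic*)]
\item For any two cables, their type symbols are equal.
\item For each type $i$ and position $p$: if cable $p$ has type symbol $i$, then its other three symbols name the link of $i$ at $p$.
\item For each check of type $i$, on positions $p$ and $p'$: if cable $p$ has type symbol $i$, then the six value bits of the two cables pass the check.
\end{enumerate}
A test (T1) consists of $m$ equalities. A test (T2) or (T3) consists of $O(m)$ \emph{long clauses}. A long clause has $m$ literals that together say ``the type symbol is not $i$'', and one or six further literals.

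For each coordinate there is a $\sqrt k\times\sqrt k$ grid of \emph{cells}, indexed by $\tau\in\mathbb F_2^m$. Adjacent cells are joined by $m$ wires, and one corner cell also receives the symbol of this coordinate from the cable. Cell $\tau$ requires all the $m$-tuples that reach it to equal one symbol $\sigma$. If $\tau\ne0$, it also computes $\langle\sigma,\tau\rangle\in\mathbb F_2$, one addition at a time, on an \emph{output} wire.

There are $O(d^2+kd)$ tests, cells and crossings of cables. Each can be drawn with $m^{O(1)}$ constraints, branch points and crossings of wires.

We mask every crossing of two wires as follows. Each wire is split into two shares whose sum is its value. The shares cross in four points and are then added up again. From now on, a \emph{gate} is a long clause, an equality, an addition, a three-way branch point, or a crossing of two shares. Every wire segment between gates is a separate variable. The result is a plane network. Gates other than long clauses are \emph{small}: they involve at most four variables.

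\medskip\noindent\emph{The graph.}
Using Lichtenstein's crossover~\cite{licht}, replace each small gate by a 3-CNF formula of constant size that is drawn without crossings and whose solutions project exactly onto those of the gate. Replace each long clause $l_1\vee\cdots\vee l_L$, with its literals in their order in the plane, by the chain
\[(l_1\vee u_1)\wedge(\bar u_1\vee l_2\vee u_2)\wedge\cdots\wedge(\bar u_{L-1}\vee l_L).\]
This gives a planar formula, to which we apply the usual reduction to independent set. A variable with $r$ occurrences becomes a cycle of length $2r+2$, labeled alternately $0$ and $1$. A clause becomes a clique on its literals. Each literal is joined to a private cycle vertex whose label falsifies it. This is the graph $H$. The set $\Out$ contains one vertex of each label from the cycle of each output.

A legal word extends to a satisfying assignment. Take the cycle vertices labeled by its values, and one true literal from each clause. This independent set is as large as possible on every cycle and clique, so it is maximum. Let $I_0$ be such a set for $\omega_0$.

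\medskip\noindent\emph{The numbers $y_v$, and property (i).}
Take $k$ legal words that partition $U$, and pick one of them uniformly at random. Then the symbol in each coordinate is uniform. Choose all shares at random as well. A small gate outside the masked crossings sees linear forms of a single uniform symbol. An addition in a masked crossing sees one such form and a random sharing of it. A crossing of shares sees two independent uniform bits. So every small gate sees the uniform distribution on a subspace that is known without knowing the words. For each value in that subspace, fix the auxiliary variables and the chosen true literals.

In a long clause with $L$ literals, we claim that a true literal $l_J$ can be selected so that $J$ is uniform on $[L]$. By the fractional form of Hall's theorem, it suffices that every nonempty set $X$ of its literals contains a true one with probability at least $|X|/L$. This is clear if $X$ is the whole clause. Otherwise, let $X$ contain $j$ of the $m$ type literals. If $j=0$, the probability is at least $1/2\ge6/L$. If $j\ge1$, the probability of failure is at most
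\[2^{-j}\le\frac{\max\{m-j,1\}}{L}\le\frac{L-|X|}{L},\]
because $2^j\max\{m-j,1\}\ge2(m-1)\ge L$. This proves the claim. Set $u_j=\mathbf 1[J>j]$. In the $j$-th clause of the chain, choose $u_j$, $l_j$ or $\bar u_{j-1}$ according as $J>j$, $J=j$ or $J<j$.

Let $y_v$ be the probability that $v$ is chosen. It is a multiple of $1/Q$ for $Q=16(m+1)(m+6)$. It is determined by the local distributions just described, so the reduction can compute it whether or not $\phi$ is satisfiable. Both ends of an edge belong to the formula of one gate, which gives $y_u+y_v\le1$.

It remains to fix the random choices for each of the $k$ words. The choice at one masked crossing or long clause affects $O(m)$ vertices, and no other choice affects these. Consider the linear system that gives each word a distribution over its local choices and requires expected count $ky_v$ at each of these vertices. In a basic feasible solution, all but $O(m)$ words make a deterministic choice. Let each other word make any choice of positive probability. This changes the counts by $O(m)$. It changes no count with $y_v\in\{0,1\}$, and no choice affects $\Out$. This proves (i).

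\medskip\noindent\emph{Decoding one independent set.}
Let $S$ have deficit $t'$. Then $S$ falls short on at most $t'$ cycles and cliques. Call a gate \emph{damaged} if one of them belongs to its formula. Call a cable (with its branches), a test or a cell \emph{broken} if one of its gates is damaged. At most $4t'$ objects are broken. At an undamaged gate, $S$ defines values for the variables, and these satisfy the gate.

Suppose that a grid has $b$ broken cells. We claim that there is a symbol $\sigma$ such that, for all but at most $b^2$ cells $\tau\ne0$, the set $S$ contains the output vertex labeled $\langle\sigma,\tau\rangle$ and not the other one. This is trivial if $b\ge\sqrt k$. Otherwise, the rows and columns without a broken cell form a connected set. Its cells share one symbol, and it misses at most $b^2$ cells. The symbols of all the grids form a word $\omega(S)$.

We next show that $\omega(S)$ is $O(t')$-close. If the unbroken cables do not all have the same type symbol, then at least $d-4t'-1$ tests (T1) are broken. In that case $d=O(t')$, and every word is $O(t')$-close. Otherwise, let $i$ be their common type. By the tests (T2), the cables agree with a word of type $i$ at all but $O(t')$ positions. By the tests (T3), this word fails $O(t')$ checks. Finally, a grid without broken cells carries the symbol of its cable, if that cable is unbroken.

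\medskip\noindent\emph{Property (ii).}
Fix a coordinate $q$, and restrict all vectors to the output vertices of its grid. Let $n_\sigma$ be the number of the $K$ decoded words that have symbol $\sigma$ at $q$. Put $\bar n_\sigma=1+(K-k)\mathbf 1[\sigma=\omega_0(q)]$, and let $\nu_q\le k$ be the number of symbols with $n_\sigma\ne\bar n_\sigma$.

Let $x'$ be the counts that would result if every output agreed with the decoded symbol. At the output vertex of cell $\tau$ with label $\beta$, the vector $x'-\bar x$ has entry
\[\frac{(-1)^\beta}2\sum_\sigma(n_\sigma-\bar n_\sigma)(-1)^{\langle\sigma,\tau\rangle}.\]
Since $\sum_\sigma(n_\sigma-\bar n_\sigma)=0$, Parseval's identity gives
\[\|(x'-\bar x)_+\|_2^2=\frac k4\sum_\sigma(n_\sigma-\bar n_\sigma)^2\ge\frac{k\nu_q}4.\]
Let $b_q$ be the number of broken cells in this grid, summed over the $K$ sets. A set with $b$ broken cells contributes a vector of norm at most $\sqrt2\,b$ to $x-x'$. Hence $\|x-x'\|_2\le\sqrt2\,b_q$. The map $z\mapsto z_+$ is $1$-Lipschitz, so
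\[\|(x-\bar x)_+\|_2^2\ge\big(\tfrac12\sqrt{k\nu_q}-\sqrt2\,b_q\big)_+^2\ge k\nu_q/4-\sqrt2\,kb_q.\]
We have $\sum_q b_q\le4t$. By Lemma~\ref{lem:words}, $\sum_q\nu_q\ge\gamma N-O(t)-4d$, where $4d$ accounts for the elements of $\omega_0$. As $4d\le\gamma N/2$ for large $k$, summing over $q$ proves (ii).
\end{proof}

We must now force the deficit to be small. The first way is to use the quality constraint. Complementation preserves diversity, so each construction below serves for both planar problems.

\begin{lemma}\label{lem:delta}
Let $k\le d$. There are $\eps_0=\Omega(1/k)$ and $\delta_0\ge1/(dm^{O(1)})$ with the following property. For either planar problem and any $\eps\le\eps_0$ and $\delta\le\delta_0$, one call to a $(1-\eps,1-\delta)$-approximation on an instance of size $\poly(N)$ decides $\phi$.
\end{lemma}
\begin{proof}
Give the vertices of $H$ weight $1$. Attach $R=\lceil32|V(H)|/\gamma\rceil$ leaves of weight $0$ to each vertex of $\Out$, and ask for $k$ solutions. Put $c=1-\delta$ and $\delta_0=\min\{1/5,\ \gamma N/(48Ck|V(H)|)\}$.

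A $(1-\delta)c$-optimal independent set has deficit at most $3\delta|V(H)|$ in $H$. So does the complement of a $(1-\delta)c$-optimal vertex cover. Hence the $k$ sets returned have total deficit $t\le\gamma N/(16C)$.

If $\phi$ is satisfiable, each vertex of $\Out$ is missing from exactly half of the sets in Lemma~\ref{lem:core}(i). Adding its leaves to those sets gives diversity at least $D_0=Rk^2|\Out|/4=O(Rk^2N)$.

Suppose that $\phi$ is unsatisfiable. A leaf of $v$ has count at most $k-x_v$, so it contributes at most $k^2/4-(x_v-k/2)_+^2$. By Lemma~\ref{lem:core}(ii), the diversity returned is at most
\[D_0-R\gamma kN/16+k^2|V(H)|\le D_0-R\gamma kN/32\le(1-\Omega(1/k))D_0.\qedhere\]
\end{proof}

The second way uses no quality constraint. We modify $H$ so that the linear part of the diversity, expanded around the predicted counts, penalizes the deficit.

\begin{lemma}\label{lem:eps}
Let $k=\Theta(\sqrt N)$. There is $\eps_0\ge1/(km^{O(1)})$ with the following property. For either planar problem, any $\eps\le\eps_0$ and any $c$ and $\delta$, one call to a $(1-\eps,1-\delta)$-approximation on an instance of size $\poly(N)$ decides $\phi$.
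\end{lemma}
\begin{proof}
We build a graph $G$ with all weights zero, so that every feasible set is optimal. Choose a prime $\lambda$ with $7Q<\lambda<14Q$, and ask for $K=\lambda k$ solutions. The intended tuple comes from the $k$ sets of Lemma~\ref{lem:core}(i) and $K-k$ copies of $I_0$. Call $v$ \emph{active} in a set $S$ if $v\in S\triangle I_0$, and put
\[(a_v,s_v)=\begin{cases}(Qy_v,\,+1)&\text{if }v\notin I_0,\\(Q(1-y_v),\,-1)&\text{if }v\in I_0.\end{cases}\]
Then $v$ is active in $ka_v/Q\pm O(m)$ of the intended sets, and in none if $a_v=0$.

\medskip\noindent\emph{Gadgets.}
A \emph{pair on} one or two vertices consists of two adjacent new vertices, both joined to the given ones. Vertices with $a_v=0$ get no gadget. For every other $v$, write $a=a_v$ and $A=\lambda Q-2a$. Choose $0\le r<a$ with $(r+1)\lambda\equiv s_v\pmod a$, so that
\[j_v=\big((r+1)A-s_vQ\big)/a\]
is an integer. The gadget of $v$ has a \emph{hub} $h_v$, $r$ \emph{satellites}, and the following $j_v$ pairs:
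\begin{itemize}
\item for each satellite, $\lfloor A/a\rfloor$ pairs on it alone, and one pair on it and $h_v$;
\item if $v\in I_0$, then $Q$ pairs on $h_v$ and $h_u$, for each neighbor $u$ of $v$ that has a gadget;
\item further pairs on $h_v$ alone, to bring the total to $j_v$.
\end{itemize}
The number of pairs of the last kind is at least $(A-Q)/a-r-3Q\ge\lambda-3-4Q\ge0$. Finally, join $h_u$ and $h_v$, if both exist, for each edge $uv$ of $H$ with $u,v\notin I_0$. The graph $G$ is planar and has $k^2m^{O(1)}$ vertices.

In the gadget of $v$, give the hub and the satellites \emph{target} $\bar z=ka/Q$ and \emph{gain} $g=A$. Give the vertices of its pairs target $\bar z=(K-ka/Q)/2$ and gain $g=a$. In both cases $K-2\bar z=kg/Q$. Put $g_0=\sum_v a_vj_v$. We use the identity $z(K-z)=\bar z^2+(K-2\bar z)z-(z-\bar z)^2$. It shows that independent sets $T_1,\ldots,T_K$ of $G$ with count vector $z$ have diversity
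\begin{equation}\label{eq:expand}
D_0-\frac kQ\sum_i\big(g_0-g(T_i)\big)-\|z-\bar z\|_2^2,\qquad\text{where }D_0=\|\bar z\|_2^2+Kkg_0/Q.
\end{equation}

\noindent\emph{The satisfiable case.}
Translate each intended set $S$ into a set $T$ as follows. If $v$ is active, take its hub and its satellites, for a gain of $a_vj_v+s_vQ$. Otherwise take one vertex from each of its pairs, for a gain of $a_vj_v$. The two vertices of a pair are used in turn by the sets that need the pair. The set $T$ is independent, and $g(T)=g_0+Q(|S|-|I_0|)=g_0$. Every count is within $O(m)$ of its target. So the diversity is at least $D_0-k^2m^{O(1)}$.

\medskip\noindent\emph{The unsatisfiable case.}
Given an independent set $T$ of $G$, define an independent set $S$ of $H$. A vertex $v\notin I_0$ lies in $S$ if $h_v\in T$. A vertex $v\in I_0$ lies in $S$ if $T$ contains neither its hub nor the hub of a neighbor. If $v\in I_0$ has no gadget, then neither do its neighbors, because $y_u+y_v\le1$. Such a vertex always lies in $S$.

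We bound the gain of $T$ in the gadget of $v$. If $h_v\in T$, each satellite together with its pairs yields at most $A$, so the gain is at most $(r+1)A=a_vj_v+s_vQ$. If $h_v\notin T$, a satellite yields less than all its pairs would, so the gain is at most $a_vj_v$. If in addition $v\in I_0\setminus S$, then $Q$ pairs are blocked by a neighboring hub, and the gain is at most $a_vj_v-Q$. Summing gives
\[g(T)\le g_0+Q|S\setminus I_0|-Q|I_0\setminus S|=g_0-Q(\alpha(H)-|S|).\]

Apply this to $T_1,\ldots,T_K$, and let the resulting sets have counts $x$ and total deficit $t$. For $v\in\Out\setminus I_0$ we have $x_v=z_{h_v}$ and $\bar x_v=\bar z_{h_v}$. For $v\in\Out\cap I_0$ we have $x_v\le K-z_{h_v}$ and $\bar x_v=K-\bar z_{h_v}$. In both cases $(x_v-\bar x_v)_+\le|z_{h_v}-\bar z_{h_v}|$. By~\eqref{eq:expand} and Lemma~\ref{lem:core}(ii), the diversity is at most
\[D_0-kt-k(\gamma N/8-Ct)_+\le D_0-\gamma kN/(8C).\]
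The two cases differ by $\Omega(k^3)$, and every diversity in $G$ is at most $K^2|V(G)|\le k^4m^{O(1)}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
If $s\le1$, use Lemma~\ref{lem:eps}. If $s>1$, use Lemma~\ref{lem:delta} with $k=\Theta(N^{1/(1+s)})$, so that $d=\Theta(k^s)$. In both cases, $\eps=1/(km^b)$ and $\delta=\eps^s/2$ are small enough when $b$ is a large constant. Then $\eps^{-2}+\eps^{-1}\delta^{-1}\le N\log^{O(1)}N$. An algorithm with the stated running time would decide $\phi$ in time $2^{O(N^{1-\eta/2})}$, contradicting SH.
\end{proof}

\section{Algorithm for \DK (Theorem~\ref{thm:knap})}\label{sec:knap}

In this section and the next, we assume $n\ge2$ and $\eps,\delta\le1/10$. By Lemma~\ref{lem:sample}, we also assume $k\le\lceil1/\eps\rceil$. It suffices to lose factors $1-O(\eps)$ and $1-O(\delta)$.

Compute a $(1-\delta)$-optimal packing $\widehat S$ in time $O(n\log(1/\delta)+\delta^{-4})$~\cite{lawler}, and put $P=c\,p(\widehat S)$. Every $c$-optimal packing has profit at least $P$, and $P\ge(1-\delta)c\,\mathrm{OPT}$. We may assume $P>0$, since otherwise no item fits.

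A direct use of Theorem~\ref{thm:framework} would cost $n^{O(1/\eps)}$. We therefore first merge the items into polylogarithmically many bundles. The proof uses linear grouping~\cite{fl} and McNaughton's wrap-around rule~\cite{mcn}.

\begin{lemma}\label{lem:bundle}
Given an integer $D\ge1$, we can partition the items into $n'\le(\eps^{-1}\delta^{-1}\log n)^{O(1)}$ \emph{bundles}, in time $O(n\log n)+(\eps^{-1}\delta^{-1}\log n)^{O(1)}$, so that the following holds. Suppose that $k$ packings have profit at least $P$ each and diversity $D'\le D$. Then some $k$ packings that are unions of bundles have profit at least $(1-4\delta)P$ each and diversity at least $D'-\eps D$.
\end{lemma}
\begin{proof}
Round profits below $\delta P/n$ down to zero. Round all other profits down to the form $P(1+\delta)^{-j}$ with an integer $j\ge0$. A set of profit at least $P$ keeps rounded profit at least $(1-2\delta)P$. Items of equal rounded profit form a \emph{class}, and there are $Q=O(\delta^{-1}\log(n/\delta))$ classes. Number the items of each class by nondecreasing weight.

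The \emph{anchors} are $0$ and the integers $\lceil(1+\delta)^j\rceil\le n$. Every integer $a$ with $0\le a\le n$ has an anchor in $[(1-\delta)a,a]$. Put
\[g=\lceil12k^2Q/(\eps\delta)\rceil,\qquad b=\lceil D/g^2\rceil.\]
Cut each class after item $a'+tb$, for every anchor $a'$ and every integer $0\le t\le g^2$. The resulting intervals are the bundles.

We now modify the given packings inside each class. No weight will increase, each packing will keep at least a $(1-\delta)^2$ fraction of its number of items in the class, and the diversity will drop by at most $\eps D/Q$. This implies the lemma.

\emph{Step 1: sort the counts.} If $e<f$ and $x_e<x_f$, then at least $x_f-x_e$ packings contain $f$ but not $e$. Exchange $f$ for $e$ in exactly that many. This swaps the two counts, so it preserves the diversity. Repeat until the counts are nonincreasing. Now some prefix $1,\ldots,a$ consists of the items of count $k$. Every item with $0<x_e<k$ contributes at least $1$ to the diversity, so no item after $a+D$ is used.

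\emph{Step 2: shift to an anchor.} Choose an anchor $a'\in[(1-\delta)a,a]$. In every packing, remove the items $a'+1,\ldots,a$, and replace each item $a+t$ by $a'+t$ for $t\ge1$. The diversity is unchanged. Let $n_i$ be the number of items that packing $i$ now has in the class. If $b=1$, all packings are unions of bundles and we stop. Otherwise $b\le2D/g^2$.

\emph{Step 3: round to blocks.} Divide the $g^2b$ positions after $a'$ into $g$ consecutive groups, each made of $g$ blocks of length $b$. The class may end before these positions do. From every packing, delete its items in the first group. In each other group, delete fewer than $b$ of its items, so that a multiple of $b$ remains. A packing loses at most $\tau=2gb$ items. Each deletion changes the diversity by less than $k$, so the total loss is at most $k^2\tau$.

Next, for $j=2,\ldots,g$, move the contents of group $j$ to group $j-1$. The latter is complete whenever group $j$ is nonempty, and its items are no heavier. To do so, deal out the blocks of group $j-1$ cyclically, giving each packing in turn as many items as it had in group $j$. The new counts have the same sum as the old ones and differ from one another by at most one. Since $x(k-x)$ is concave, the diversity does not decrease.

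\emph{Step 4: restore small sets.} If $n_i\ge\tau/\delta$, packing $i$ lost at most a $\delta$ fraction of its items in Step 3. Otherwise, replace its part of the class by a prefix whose length is an anchor in $[(1-\delta)n_i,n_i]$. This prefix weighs no more than its part did after Step 2, and at most $2\tau/\delta$ memberships change.

All packings are now unions of bundles. The loss of diversity in the class is at most
\[k^2\tau(1+2/\delta)\le\frac{12k^2D}{\delta g}\le\frac{\eps D}Q.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knap}]
For each power of two $D\le2k^2n$, form the bundles of Lemma~\ref{lem:bundle}. Put $\theta=\eps D/(k^2n')$. Treat each bundle $J$ as one element of weight $w(J)$, with multiplicity and scaled profit
\[\mu_J=\left\lfloor\frac{\min\{|J|,D\}}{\theta}\right\rfloor,\qquad\tilde p_J=\left\lfloor\frac{n'p(J)}{\delta P}\right\rfloor.\]
A branching program with $O(n'^2/\delta)$ vertices spells exactly the sets of scaled profit at least $(1-5\delta)n'/\delta$. It stores the last bit and the scaled profit so far, capped at the threshold. Every union of bundles with profit at least $(1-4\delta)P$ is spelled, and every set spelled has profit at least $(1-5\delta)P$.

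Apply Theorem~\ref{thm:framework} with the original capacity $W$. Return the most diverse tuple found over all $D$, or $k$ copies of $\widehat S$ if none is found. All sets returned are feasible and $(1-6\delta)c$-optimal.

If $\OD=0$ we are done. Otherwise, consider the value of $D$ with $\OD\le D\le2\OD$. Every tuple of unions of bundles satisfies
\[\min\{\dv,D\}-\eps D\le\theta\dv_\mu\le\dv.\]
Indeed, capping the sizes at $D$ leaves diversity at least $\min\{\dv,D\}$, and rounding them loses at most $k^2n'\theta=\eps D$. By Lemma~\ref{lem:bundle}, the tuple found has diversity at least $(1-\eps)(\OD-2\eps D)\ge(1-5\eps)\OD$.

The items are sorted only once, and each of the $O(\log(kn))$ calls takes time $(\eps^{-1}\delta^{-1}\log n)^{O(1/\eps)}$. For $a\ge1$ we have $(\log n)^a\le a^{2a}+O(n)$, as one sees by distinguishing whether $\log n\le a^2$. This gives the stated running time.
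\end{proof}

\section{Algorithms for \DIS and \DVC (Theorem~\ref{thm:planar})}\label{sec:planar}

Run a breadth-first search in each component of the planar graph $G$, and call the set of vertices at one depth a \emph{layer}. Any $\ell$ consecutive layers induce a graph of treewidth $O(\ell)$~\cite{baker,cygan}. For a graph of treewidth $O(\ell)$, we can compute in time $2^{O(\ell)}n\log n$ a rooted binary tree decomposition of width $O(\ell)$ with $O(n)$ nodes and $O(\log n)$ levels~\cite{bddflp,bh}.

The dynamic program of Baste et al.~\cite{baste} keeps an exact counter for each solution, which costs $n^{O(k)}$. We round these counters on the shallow decomposition, a technique due to Lampis~\cite{lampis}.

\begin{lemma}\label{lem:dp}
Let a vertex-weighted graph have treewidth $O(\ell)$, and let $P\ge0$. In time $2^{O(k\ell)}(\delta^{-1}\log n)^{O(k)}n$ we can maximize the diversity of $k$ sets exactly over each of the following, or report that the family is empty:
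\begin{enumerate}[label=\normalfont(\roman*)]
\item a family of independent sets that contains all those of weight at least $P$ and none of weight less than $(1-2\delta)P$;
\item a family of vertex covers that contains all those of weight at most $P$ and none of weight more than $(1+3\delta)P$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $P=0$, we omit the counters below, and in (ii) we forbid the vertices of positive weight. So let $P>0$, and put $w'(v)=\lfloor n\min\{w(v),3P\}/(\delta P)\rfloor$. Take a decomposition as above, with $h$ levels, and assign each vertex to the highest node whose bag contains it.

For a set $S$, define a counter at each node, from the leaves up. Add the counters of the children to the $w'$-weight of the vertices of $S$ assigned to the node. Then round down by keeping the leading $\lceil\log_2(h/\delta)\rceil+1$ bits. A counter takes $(\delta^{-1}\log n)^{O(1)}$ values. Each rounding loses a factor of at most $1+\delta/h$. So the counter $\tilde w(S)$ at the root satisfies $e^{-\delta}w'(S)\le\tilde w(S)\le w'(S)$.

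In (i), take the independent sets with $\tilde w(S)\ge(1-2\delta)n/\delta$. Each has weight at least $(1-2\delta)P$. Conversely, $w(S)\ge P$ gives $\tilde w(S)\ge e^{-\delta}(1-\delta)n/\delta\ge(1-2\delta)n/\delta$.

In (ii), take the covers with $\tilde w(S)\le n/\delta$. These include all covers of weight at most $P$. Each of them has capped weight at most $(e^\delta+\delta)P\le(1+3\delta)P$. This is less than $3P$, so no vertex in it was capped.

A state at a node records, for each of the $k$ sets, its intersection with the bag and its counter. The table stores the largest contribution to~\eqref{eq:div} of the vertices assigned to the subtree. It is filled by trying all pairs of states of the children and all consistent feasible choices on the bag.
\end{proof}

\subsection{Independent Sets}

Put $M=\lceil\max\{44/\delta,4/\eps\}\rceil$. For $0\le j<M$, let $T_j$ be the set of vertices whose depth is $3j$, $3j+1$ or $3j+2$ modulo $3M$. Let $Y_j\subseteq T_j$ contain those whose depth is $3j+1$ modulo $3M$. All neighbors of $Y_j$ lie in $T_j$, and $G-Y_j$ has treewidth $O(M)$. The next lemma replaces the marginal strata lemma of~\cite{source}. Its period does not depend on $k$.

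\begin{lemma}\label{lem:repair}
Let $S_1,\ldots,S_k$ be independent sets of weight at least $P$. For some $j$, the graph $G-Y_j$ has $k$ independent sets of weight at least $(1-\delta)P$ whose diversity is at least $(1-\eps)\dv(S_1,\ldots,S_k)$.
\end{lemma}
\begin{proof}
Call $j$ \emph{light} if $w(S_i\cap Y_j)\le\delta P$ for all $i$, and \emph{heavy} otherwise. If $P=0$, call every index light. Suppose that at least $M/2$ indices are light. The sets $Y_j$ are disjoint, so some light $Y_j$ carries at most a $2/M$ fraction of the sum~\eqref{eq:div}. Deleting it from all the sets proves the lemma.

So assume that more than $M/2$ indices are heavy. By the five color theorem, each heavy $Y_j$ contains an independent set $I_j$ of weight at least $\delta P/5$. Pick an index $p$ uniformly from all $M$ indices. Put $A_i=S_i\setminus Y_p$ and $\lambda_i=w(S_i\cap Y_p)/w(S_i)$. Then $\E\lambda_i\le1/M$ and $w(A_i)\ge(1-\lambda_i)P$.

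If $w(A_i)\ge P$, keep $A_i$. Otherwise, fewer than $10/\delta$ indices $j$ have $w(A_i\cap T_j)>\delta P/10$. So at least $M/2-1-10/\delta\ge M/4$ heavy indices $j\ne p$ have $w(A_i\cap T_j)\le\delta P/10$. Choose $\lfloor10\lambda_i/\delta\rfloor\le M/4$ of them uniformly at random, and for each one replace $A_i\cap T_j$ by $I_j$. The result is independent and avoids $Y_p$. Each replacement gains at least $\delta P/10$, so the final weight is at least
\[(1-\lambda_i)P+(10\lambda_i/\delta-1)\,\delta P/10\ge(1-\delta)P.\]

Given $p$, a fixed vertex lies in a set $T_j$ chosen for solution $i$ with probability at most $40\lambda_i/(\delta M)\le\lambda_i$. Hence its membership in solution $i$ changes with overall probability at most $1/M+\E\lambda_i\le2/M$. Each vertex of each symmetric difference therefore stays in it with probability at least $1-4/M\ge1-\eps$. Some outcome attains the expectation.
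\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar} for independent sets]
Compute a $(1-\delta)$-optimal independent set $\widehat S$ in time $2^{O(1/\delta)}n$~\cite{baker}, and put $P=c\,w(\widehat S)$. For each $j$, apply Lemma~\ref{lem:dp}(i) to $G-Y_j$ with threshold $(1-\delta)P$. Return the most diverse tuple found. Its sets are $(1-4\delta)c$-optimal, and its diversity is at least $(1-\eps)\OD$ by Lemma~\ref{lem:repair}.

The running time is $2^{O(kM)}(\log n)^{O(k)}n$. We have $(\log n)^{O(k)}\le2^{O(k^2)+(\log\log n)^2}$ and $k=O(1/\eps)$. So the time is $2^{O(\eps^{-2}+\eps^{-1}\delta^{-1})}n^{1+o(1)}$.
\end{proof}

\subsection{Vertex Covers}

Vertex covers need no repair, because the graph can be separated inside one cheap cover.

\begin{proof}[Proof of Theorem~\ref{thm:planar} for vertex covers]
Compute a cover $\widehat S$ of weight at most $(1+\delta)\mathrm{OPT}$~\cite{baker}, and put $P=w(\widehat S)/c$. For $0\le j<M$, let $X_j$ be the set of vertices \emph{of $\widehat S$} whose depth is $2j$ or $2j+1$ modulo $2M$. Since $\widehat S$ is a cover, $X_j$ meets every edge between two consecutive layers of these residues. So $G-X_j$ has treewidth $O(M)$.

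For each $j$ with $w(X_j)\le\delta P$, apply Lemma~\ref{lem:dp}(ii) to $G-X_j$ with threshold $P$, and add $X_j$ to all $k$ covers. Return the most diverse tuple found. Its sets cover $G$ and have weight at most
\[(1+4\delta)P\le\frac{\mathrm{OPT}}{(1-5\delta)c}.\]

Let $S_1,\ldots,S_k$ be an optimal tuple. The sets $X_j$ are disjoint. So for some $j$, the share of $X_j$ in $w(\widehat S)$ and its share in the diversity of this tuple add up to at most $2/M$. This $j$ is tried. The sets $S_i\setminus X_j$ cover $G-X_j$, have weight at most $P$, and have diversity at least $(1-\eps)\OD$. The running time is the same as for independent sets.
\end{proof}

\section{Conclusion and Future Work}

The diverse versions of knapsack, planar independent set and planar vertex cover all have bi-criteria EPTASs. Under SH, the dependence of our schemes on the accuracy is optimal up to an arbitrarily small power in the exponent.

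Some finer questions remain. Our lower bounds do not see logarithmic factors in the exponent. In particular, we do not know whether \DK can be approximated in time $2^{O(1/\eps)}\poly(n,k)$ for fixed $\delta$. We also do not know whether the planar schemes can be made linear in $n$ with the same dependence on $\eps$ and $\delta$.

\end{document}
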